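\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\def\ep{\varepsilon}
\def\HH{{\cal H}}
\def\D{{\sf D}}
\def\N{{\sf N}}
\def\PP{{\bf P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Prop}[Theorem]{Proposition}

\begin{document}

\title{Spectral asymptotics for fractional integro-differential equations of arbitrary order, and exact small ball constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We consider eigenproblems with the covariance operator of fractional noise on one side and a self-adjoint differential operator of arbitrary even order, with variable coefficients, on the other. We find the two-term eigenvalue asymptotics for all self-adjoint boundary conditions, which proves a conjecture of A.~I.~Nazarov. For a constant leading coefficient we also find the asymptotics of the Fredholm determinant, including the constant factor. This gives the exact constant in the $L_2$-small ball asymptotics for the fractional Brownian motion and related processes.
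\end{abstract}

\section{Introduction}

The probability that a Gaussian process lies in a small ball of $L_2(0,1)$ is determined by the eigenvalues of its covariance operator. Two terms of their asymptotics, with a remainder estimate, give the asymptotics of this probability up to a constant factor. The factor itself depends on the whole spectrum, through the Fredholm determinant.

When the covariance is the Green function of an ordinary differential operator, both questions belong to classical spectral theory. In particular, the second term of the eigenvalue asymptotics is governed by the {\it sum of orders} $\varkappa$ of the boundary conditions \cite{NN}, \cite{N09}.

Less is known for the fractional Brownian motion (FBM) $W^H$, $0<H<1$. The leading term was found by Bronski \cite{Br} and the second one by Chigansky and Kleptsyna \cite{CK}. The once integrated FBM was treated in \cite{CKM}. These are instances of the problem
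\begin{equation}\label{problem}
\mathbb{K}_\alpha\psi=\lambda{\cal L}\psi\quad\mbox{on }(0,1),\qquad
{\cal L}\psi=\sum_{j=0}^{\ell}(-1)^j\big(\mathfrak{p}_j\psi^{(j)}\big)^{(j)},
\end{equation}
where $\alpha=2-2H$ and
\[
(\mathbb{K}_\alpha\psi)(x)=(1-\alpha/2)\,\frac d{dx}\int_0^1{\rm sign}(x-y)|x-y|^{1-\alpha}\psi(y)\,dy .
\]
Nazarov \cite{N} obtained the two-term asymptotics for $\ell=1$, $\mathfrak{p}_1\equiv1$ and general self-adjoint boundary conditions. He conjectured that $\varkappa$ governs the second term for operators of every order. The survey \cite{NP} contains a related conjecture on multiply integrated processes. It also lists the small ball constant for fractional processes as an open problem; see \cite[Sec.~2.1]{CK24} as well.
\medskip

We prove Nazarov's conjecture. Let $\mathfrak{p}_\ell\in C^\infty[0,1]$ be positive, and let the other $\mathfrak{p}_j\in L_1(0,1)$ be real. Put
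\[
\beta=H-\tfrac12,\quad r=2\ell+2\beta,\quad \theta=\frac\pi r,\quad
\delta=\frac\pi2(\ell-1-\beta),\quad c_H=\sin(\pi H)\Gamma(2H+1),
\]
and $\vartheta=\int_0^1\mathfrak{p}_\ell^{-1/r}dx$. For any self-adjoint boundary conditions not involving $\lambda$ we show that
\begin{equation}\label{main}
\lambda_n=c_H\vartheta^r\Big(\pi n+\delta-\frac{\pi(\varkappa-\ell(\ell-1))}r-(-1)^n\omega+O(n^{-1})\Big)^{-r}.
\end{equation}
The angle $\omega$ is explicit and vanishes for separated conditions.

For $\mathfrak{p}_\ell\equiv1$ we also compute the asymptotics of the Fredholm determinant. Its constant factor is expressed through
\begin{equation}\label{E}
\aligned
{\cal E}&=2^{-r^2/4}\,e^{{\cal I}}\,\frac{G(1-\beta)^2}{G(1-2\beta)},\\
{\cal I}&=\frac12\int_0^\infty\Big(\frac1{\sinh^2(2t/r)}-\frac{r^2}{4\sinh^2t}\Big)\frac{\tanh t}t\,dt,
\endaligned
\end{equation}
where $G$ is the Barnes function. This yields the small ball constants for the FBM, its iterated integrals and several other processes.
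\medskip

Some of our tools come from earlier work. The reduction to a contractive equation on the half-line is a form of the method of \cite{Uk}, \cite{Pa}, \cite{CK}. Building approximate eigenfunctions from half-line solutions, and counting them by a spectral sum, is the strategy of Kwa\'snicki \cite{Kw} for the fractional Laplacian; for that operator three terms are now known \cite{Zh}. The reproducing kernel in Section \ref{SDet} has the form familiar from the Krein--de Branges theory \cite{DM}. The Barnes factor comes from a theorem of Basor and Widom \cite{BW}, and the perturbation argument adapts an idea of \cite{N19}.

Section \ref{Sec2} deals with the model operator $(-1)^\ell\psi^{(2\ell)}$. Section \ref{Sec3} passes to variable coefficients and contains the main results, Theorems \ref{Tmain} and \ref{Tdet}. Gaussian processes are considered in Section \ref{Sec4}, and their small ball probabilities in Section \ref{Sec5}.

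\section{Analysis of the model problem with general boundary conditions}\label{Sec2}

We often use that $|\beta|<\frac12$ and $r>2\ell-1$. The letter $C$ denotes positive constants independent of the large parameters.

\subsection{Transformation of the problem}

Functions on an interval are extended by zero. We write $\widehat u(z)=\int e^{-zx}u(x)\,dx$, with $z=i\xi$ on the imaginary axis. For $u\in W_2^\ell(0,R)$ put
\[
a_0[u]=\int_0^R|u^{(\ell)}|^2dx,\qquad k[u]=\frac1{2\pi}\int_{\mathbb R}|\xi|^{-2\beta}|\widehat u(i\xi)|^2d\xi .
\]
We have $\mathbb{K}_\alpha=c_HK$, where $K$ has the symbol $|\xi|^{-2\beta}$. Up to a constant, $Ku$ is the convolution of ${\rm sign}(x)|x|^{2\beta}$ with the finite measure $u'$, so $Ku\in L_1(0,R)$.

With ${\bf u}_m=(u^{(m)}(0),(-1)^mu^{(m)}(R))\in\mathbb C^2$ we define the boundary data
\[
\D u=({\bf u}_{\ell-1-j})_{j=0}^{\ell-1},\qquad \N u=\big((-1)^{j+1}{\bf u}_{\ell+j}\big)_{j=0}^{\ell-1}.
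\]
Any solution $u\in W^\ell_2(0,R)$ of
\begin{equation}\label{eq}
(-1)^\ell u^{(2\ell)}\pm Ku=0\quad\mbox{on }(0,R)
\end{equation}
belongs to $W_1^{2\ell}(0,R)$, and integration by parts gives
\begin{equation}\label{green}
(a_0\pm k)[u,\eta]=\langle\N u,\D\eta\rangle,\qquad\eta\in W_2^\ell(0,R).
\end{equation}
For $R\ge1$ we have
\begin{equation}\label{emb}
\|u\|^2_{C^{\ell-1}[0,R]}\le C\,(a_0+k)[u].
\end{equation}
Indeed, on a unit subinterval the norm is controlled by $\|u^{(\ell)}\|_{L_2}$ and by the integrals of $u$ against $\ell$ test functions biorthogonal to the monomials. These integrals are at most $Ck[u]^{1/2}$ in modulus, since $|\xi|^{2\beta}$ is locally integrable.

As usual, self-adjoint boundary conditions for ${\cal L}$ are described by a subspace $V\subset(\mathbb C^2)^\ell$ and a Hermitian form $Q$ on $V$. The problem (\ref{problem}) then reads $a[\psi,\eta]=\mu k[\psi,\eta]$ in $\HH_V$, where $\mu=c_H/\lambda$,
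\[
a[\psi]=\sum_{j=0}^\ell\int_0^1\mathfrak{p}_j|\psi^{(j)}|^2dx+Q[\D\psi],\qquad
\HH_V=\{\psi\in W_2^\ell(0,1):\D\psi\in V\}.
\]
We write $\HH_0$ for the kernel of $\D$, on any interval. The functional $\psi\mapsto\widehat\psi(i\xi)$ on $W^\ell_2(0,1)$ has norm $O((1+|\xi|)^{-1})$, so the positive form $k$ is of trace class. The eigenvalues $\mu_1\le\mu_2\le\dots$ are counted with multiplicities, {\it including} the finitely many nonpositive ones. In this section $a=a_0$ and $\nu_n=\mu_n^{1/r}$.

Define
\[
V_j=\{c_j:\ c\in V,\ c_{j+1}=\dots=c_{\ell-1}=0\}\subset\mathbb C^2,\qquad d_j=\dim V_j .
\]
We fix an {\it adapted} basis of $V$. For each $j$ it contains $d_j$ vectors with $c_{j+1}=\dots=c_{\ell-1}=0$, whose components $c_j$ form an orthonormal basis of $V_j$. In normalized form, the boundary conditions consist of $2-d_j$ essential conditions of order $\ell-1-j$ and $d_j$ natural conditions of order $\ell+j$. Hence
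\[
\varkappa_0:=\sum_j(2j+1)d_j=\varkappa-\ell(\ell-1).
\]

The substitution $\psi(x)=u(Rx)$ gives, with $c=\D\psi$,
\begin{equation}\label{scale}
(a_0\pm R^rk)[\psi]=R^{2\ell-1}(a_0\pm k)[u],\qquad \D u=R^{1-\ell}(R^jc_j)_j .
\end{equation}
Thus $V$ is replaced by $V^R=\{(R^jc_j)_j:c\in V\}$. The adapted basis shows that the orthogonal projections onto $V^R$ and onto $V^\infty=\bigoplus_jV_j$ differ by $O(R^{-1})$.

\subsection{Solutions on the half-line}

The symbols of (\ref{eq}) are $w_+$ and $(\xi^2-1)w_-$, where
\[
w_+=\xi^{2\ell}+|\xi|^{-2\beta},\qquad w_-=\frac{\xi^{2\ell}-|\xi|^{-2\beta}}{\xi^2-1}.
\]
These weights have the form
\begin{equation}\label{w}
w(\xi)=|\xi|^{-2\beta}(1+\xi^2)^{\ell'+\beta}e^{g(|\xi|)},
\end{equation}
with $\ell'=\ell$ and $\ell'=\ell-1$ respectively. Here $g(\xi)=g(1/\xi)$ is real on $\mathbb R_+$, analytic in a sector around $\mathbb R_+$, and $O(|\xi|^{\min\{r,2\}})$ at its vertex. For any such $g$ put
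\begin{equation}\label{s}
\gamma(z)=\frac1\pi\int_0^\infty\frac{z\,g(\xi)}{z^2+\xi^2}\,d\xi,\qquad s(z)=z^{-\beta}(1+z)^{\ell'+\beta}e^{\gamma(z)},\qquad \Re z>0.
\end{equation}
Turning the ray of integration, we continue $\gamma$ to a sector wider than the half-plane, where $|\gamma(z)|\le C\min\{|z|,|z|^{-1}\}$. By the Poisson formula, $s(z)s(-z)=|s(z)|^2=w(\xi)$ for $z=i\xi$. Let $s_\pm$ correspond to $w_\pm$. Since $\gamma(1/z)=\gamma(z)$, we have $\gamma(i)=\gamma(-i)$, and therefore
\begin{equation}\label{phase}
s_-(i)/s_-(-i)=e^{i\delta}.
\end{equation}

The integral in (\ref{s}) takes $\log(1+\xi^{-2})$ to $\log(1+1/z)$. Hence $s_+=z^\ell{\cal X}(z)$, where
\[
\log{\cal X}(z)=\frac1\pi\int_0^\infty\frac{z\log(1+\xi^{-r})}{z^2+\xi^2}\,d\xi .
\]
By turning the ray, ${\cal X}$ continues to $|\arg z|<\frac\pi2+\theta$. Expand the kernel in $\ell$ terms of a geometric series. In closed subsectors we find that $\log{\cal X}$ is an odd polynomial in $1/z$, up to $O(|z|^{-r})$. So, with $r'=\min\{r,2\ell\}>2\ell-1$ and $\chi_0=1$,
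\begin{equation}\label{X}
{\cal X}(z)^{\pm1}=\sum_{n=0}^{2\ell-1}\chi_n(\pm z)^{-n}+O(|z|^{-r'}),\qquad z\to\infty .
\end{equation}

Similarly, $\log(s_-/z^{\ell-1})$ is the integral in (\ref{s}) with $\log\frac{1-\xi^{-r}}{1-\xi^{-2}}$ in place of $g$. Take $\arg z$ close to $\frac\pi2$ and turn the ray slightly upwards. Split the logarithm, and turn the two rays further to $\arg\xi=\theta$ and $\arg\xi=\frac\pi2$. Analytic continuation and complex conjugation then give
\begin{equation}\label{rot}
(z\pm i)s_-(z)=z^\ell{\cal X}(e^{\mp i\theta}z),\qquad 0\le\pm\arg z\le\tfrac\pi2 .
\end{equation}
Both identities hold for $z>0$, so they yield the same expansion of $s_-$ at infinity. Comparing coefficients we get $\chi_n\sin n\theta=\chi_{n-1}\cos(n-1)\theta$, that is,
\begin{equation}\label{tau}
\tau_j:=\prod_{n=1}^j\cot n\theta=\chi_j\cos j\theta=\chi_{j+1}\sin(j+1)\theta,\qquad 0\le j\le2\ell-2 .
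\end{equation}
We put $\tau_{-1}=0$ and note that $\tau_j>0$ for $0\le j<\ell$.

Let $S_+=s_+$ and $S_-=(z^2+1)s_-$. Let $P$ be a polynomial of degree at most $\ell-1$ in the case ``$+$'', and at most $\ell$ in the case ``$-$''. Denote by $u_P$ the function on $\mathbb R_+$ with the Laplace transform $P/S_\pm$.

Subtract from $P/S_\pm$ its principal parts at $\pm i$, if any, and a suitable combination of $(1+z)^{-j}$, $1\le j\le2\ell$. The remainder lies in the Hardy space $\mathbb H^2$ of the right half-plane and is $O(|z|^{-1-r'})$ at infinity. Hence $u_P$ has bounded continuous derivatives up to the order $2\ell-1$ on $[0,\infty)$, and $u_P^{(m)}(0)$ is the coefficient of $z^{-m-1}$ in the expansion of $P/S_\pm$. Put
\[
c_j=u_P^{(\ell-1-j)}(0),\qquad c^*_j=(-1)^{j+1}u_P^{(\ell+j)}(0),\qquad 0\le j<\ell .
\]

{\bf The case ``$+$''.} By (\ref{X}), the polynomial $P=\sum_{n\le j}\chi_nz^{j-n}$ gives the $j$-th unit vector $c$, and
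\[
c_m^*=M_{mj}:=\sum_{n=0}^m(-1)^n\chi_{j+1+n}\chi_{m-n}.
\]
For $j+m\le2\ell-2$ these sums are determined by the recursion $M_{mj}+M_{m-1,j+1}=\chi_{j+1}\chi_m$, $M_{-1,j}=0$. By (\ref{tau}), $\tau_j\tau_m+\tau_{j+1}\tau_{m-1}=\chi_{j+1}\chi_m\sin(j+m+1)\theta$. Therefore $P\mapsto c$ is bijective, and
\begin{equation}\label{M}
c^*=Mc,\qquad M_{mj}=\frac{\tau_m\tau_j}{\sin(m+j+1)\theta}.
\end{equation}
For $\beta=0$ a formula of this kind is known from \cite{LO}.
\medskip

{\bf The case ``$-$''.} Write $P=(z+i)P_++(z-i)P_-$ with $\deg P_\pm<\ell$, and put $y_\pm=P_\pm(\pm i)=\pm P(\pm i)/(2i)$. By (\ref{rot}), the previous calculation applies to the two summands of $P/S_-$, with $\chi_ne^{\mp in\theta}$ in place of $\chi_n$. Their matrices are $e^{\mp i(m+j+1)\theta}M_{mj}$. Moreover, $\chi_je^{\mp ij\theta}=\tau_j\mp i\tau_{j-1}$, so by induction $\sum_{n\le j}\chi_ne^{\mp in\theta}(\pm i)^{j-n}=\tau_j$. Adding the two summands we obtain
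\begin{equation}\label{Mminus}
\aligned
&\sum_j\tau_jc_j=y_++y_-,\\
&c_m^*=\tau_m\Big(\sum_j\cot\big((m+j+1)\theta\big)\,\tau_jc_j-i(y_+-y_-)\Big).
\endaligned
\end{equation}
If $c=0$ then $P$ is constant, so the map $P\mapsto(c,y_-)$ is bijective. Finally, by the Riemann--Lebesgue lemma,
\begin{equation}\label{osc}
u_P^{(\ell)}(x)=\sum_\pm\frac{(\pm i)^\ell y_\pm}{s_-(\pm i)}\,e^{\pm ix}+o(1),\qquad x\to\infty .
\end{equation}

\subsection{Solutions on a long interval}\label{SLong}

We use two elementary facts. Suppose that $|\phi^{(n)}(t)|\le C_n|t|^{p-n}$ for $t\ne0$ and all $n$, where $p>-1$. A dyadic decomposition shows that, away from the origin, the $n$-th derivative of the Fourier transform of $\phi$ is $O(|t|^{-p-1-n})$. The constant depends on finitely many $C_m$. We call this the {\it dyadic estimate}.

Next, call a function on the imaginary axis {\it causal} if it is the transform of a distribution supported in $[0,\infty)$. Let ${\cal C}=\bigcup_n(1+z)^n\mathbb H^2$. The product of two functions from ${\cal C}$ is locally integrable and causal. Since $|\beta|<\frac12$, both $s$ and $1/s$ belong to ${\cal C}$.
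\medskip

{\bf 1}. Let $w$ be any weight of the form (\ref{w}), and put $U(z)=e^{-Rz}s(z)/s(-z)$. For $x>0$ let $h(x)$ be the value at $-x$ of the inverse transform of $s(z)/s(-z)$. It is real. By the Cauchy inequalities, the dyadic estimate with $p=1$ applies to $s(i\xi)/s(-i\xi)-e^{-i\pi\beta\,{\rm sign}\,\xi}$. Thus
\[
h(x)=-\frac{\sin\pi\beta}{\pi x}+O(x^{-2}),\qquad h^{(n)}(x)=O(x^{-1-n}),\qquad x\ge1 .
\]
By Hilbert's inequality, the operator with the kernel $h(R+x+y)$ in $L_2(\mathbb R_+)$ has norm at most $|\sin\pi\beta|+O(R^{-1})$. For large $R$ it is a uniform contraction.

Given a pair $\PP=(P_0,P_1)$ of polynomials of degree at most $\ell$, we can therefore solve in $L_2(\mathbb R_+)$ the system $f_0=-Y_1$, $f_1=-Y_0$, where
\[
Y_e(x)=(P_e(\partial)h)(R+x)+\int_0^\infty h(R+x+y)f_e(y)\,dy,\qquad e=0,1.
\]
Let $|\PP|$ be the norm of the vector of coefficients. Then $\|f_e\|_{L_2}\le C|\PP|R^{-1/2}$, and the Cauchy--Schwarz inequality gives
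\begin{equation}\label{Y}
|Y_e^{(n)}(x)|\le C_n|\PP|R^{-1/2}(R+x)^{-n-1/2},\qquad x\ge-R/2 .
\end{equation}
One integration by parts, and the dyadic estimate with $p=-\frac12$, now yield
\begin{equation}\label{fhat}
|\widehat f_e(\pm i)|\le\frac{C|\PP|}R,\qquad
|\widehat f_e(i\xi)|+|\xi|\,|(\widehat f_e)'(i\xi)|\le\frac{C|\PP|}{(R|\xi|)^{1/2}} .
\end{equation}

Put $A_e(z)=P_e(z)+\widehat f_e(-z)$ and define a distribution $v$ by
\begin{equation}\label{v}
\widehat v(z)=\frac{A_0(z)}{s(z)}+e^{-Rz}\,\frac{A_1(-z)}{s(-z)} .
\end{equation}
Then $s\widehat v=P_0+\widehat{\mathfrak q}$, where $\mathfrak q(x)=f_0(-x)+Y_1(-x)$ for $x<R$. This vanishes for $x<0$. Hence $s\widehat v\in{\cal C}$, and $\widehat v$ is causal. The reflection $x\mapsto R-x$ interchanges the indices $0$ and $1$, so $v$ is supported in $[0,R]$. Furthermore,
\[
w\widehat v=s(-z)A_0(z)+e^{-Rz}s(z)A_1(-z).
\]
The products $s(z)A_e(-z)$ are causal, so the inverse transform of $w\widehat v$ vanishes on $(0,R)$.
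\medskip

{\bf 2}. We apply this to $w_\pm$. From now on $c,c^*\in(\mathbb C^2)^\ell$ and $y_\pm\in\mathbb C^2$ collect the data of $P_0$ and $P_1$, and $\Sigma$ interchanges the coordinates in $\mathbb C^2$.

In the case ``$+$'' we take $\deg P_e<\ell$ and $u=v$. In the case ``$-$'' we impose two linear conditions $\widehat v(\pm i)=0$ and put $\widehat u=\widehat v/(z^2+1)$. By (\ref{phase}) and (\ref{fhat}), these conditions have the form
\begin{equation}\label{glue}
y_-=e^{i(R-\delta)}\Sigma y_++O(|\PP|/R).
\end{equation}
In both cases $u$ is supported in $[0,R]$ and solves (\ref{eq}).

Since $\widehat u=(P_0+\widehat{\mathfrak q})/S_\pm$, we have $u=u_{P_0}+u_1*\mathfrak q$ for $x<R$, where $u_1$ corresponds to $P=1$. Together with reflection this shows that $u\in C^{2\ell-1}[0,R]$. By (\ref{Y}), $\mathfrak q^{(n)}=O(|\PP|R^{-1-n})$ on $[0,R/2]$. Also,
\[
(u_1*\mathfrak q)^{(m)}=\sum_{n<m}\mathfrak q^{(n)}(0)\,u_1^{(m-1-n)}+u_1*\mathfrak q^{(m)} .
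\]
On $[0,R/2]$ this is $O(|\PP|/R)$ for $1\le m<2\ell$. For $m=0$ it is $O(|\PP|)$ and vanishes at the origin. The other half of the interval is symmetric. We conclude that
\begin{equation}\label{data}
\D u=c+O(|\PP|/R),\quad \N u=c^*+O(|\PP|/R),\quad \|u\|_{C^{\ell-1}}\le C|\PP| .
\end{equation}
In the case ``$-$'' we also get from (\ref{osc})
\begin{equation}\label{lower}
a_0[u]\ge C^{-1}R\,|y_-|^2-o(R)\,|\PP|^2 .
\end{equation}

{\bf 3}. For large $R$ this construction gives {\it all} solutions in the case ``$-$''. Indeed, $(c,c^*)$ determines $\PP$, so by (\ref{data}) the constructed solutions form a space of dimension at least $2\ell$. On the other hand, by (\ref{green}) the data $(\D u,\N u)$ of all solutions form a subspace of $\mathbb C^{4\ell}$ on which the nondegenerate form $\langle\N u,\D\eta\rangle-\langle\D u,\N\eta\rangle$ vanishes. Its dimension is at most $2\ell$.

It remains to see that $\D u=\N u=0$ implies $u=0$. For such a solution $u'$ is a bounded function on $\mathbb R$. Hence $Ku$ is bounded on $(0,R)$, $u\in W_\infty^{2\ell}(\mathbb R)$, and $xu'\in\HH_0$. By (\ref{green}) and homogeneity,
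\[
0=2\Re\,(a_0-k)[u,xu']=(2\ell-1)a_0[u]+(1+2\beta)k[u],
\]
so $u=0$.

\subsection{The Fredholm determinant}\label{SDet}

Suppose that the forms $a_1,a_2$ define equivalent Hilbert norms on $\HH$ and differ by a form of trace class. We denote by $\det(a_1/a_2;\HH)$ the determinant of the operator representing $a_1$ in the scalar product $a_2$. It obeys the chain rule. If $\HH'$ is the common kernel of finitely many independent continuous functionals, Jacobi's identity for complementary minors gives
\begin{equation}\label{jacobi}
\det(a_1/a_2;\HH')=\det(a_1/a_2;\HH)\,{\rm Gr}_1/{\rm Gr}_2 .
\end{equation}
Here ${\rm Gr}_j$ is the Gram determinant of the functionals in the norm dual to $a_j$. In particular,
\begin{equation}\label{schur}
\det(a_1/a_2;\HH_V)=\det(a_1/a_2;\HH_0)\,\mathfrak m(a_1)/\mathfrak m(a_2),
\end{equation}
where $\mathfrak m(a_j)=1/{\rm Gr}_j$ is the determinant, in the adapted basis, of the form $c\mapsto\min\{a_j[\psi]:\D\psi=c\}$ on $V$. Empty determinants equal $1$.

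Let ${\bf T}$ be the compression to $V^\infty$ of the block matrix $[I_2/\sin(m+j+1)\theta]$. With $\theta_j=(j+\frac12)\theta\in(0,\frac\pi2)$ we have $\sin(\theta_m+\theta_j)=\cos\theta_m\cos\theta_j(\tan\theta_m+\tan\theta_j)$. So ${\bf T}>0$, by positivity of Cauchy matrices. The solutions in the case ``$+$'' minimize $a_0+k$ for given $\D u$. By (\ref{green}), (\ref{M}) and (\ref{data}), the minimum equals $\langle(M+O(R^{-1}))\D u,\D u\rangle$. Now (\ref{scale}) gives, as $R\to\infty$,
\begin{equation}\label{m}
\mathfrak m(a_0+R^rk)\sim\Delta_VR^{\varkappa_0},\qquad \Delta_V=\det{\bf T}\,\prod_{j<\ell}\tau_j^{2d_j}.
\end{equation}

It remains to treat $\HH_0$. We work on $(0,R)$ and identify a weight $w$ with the form $\frac1{2\pi}\int w|\widehat\eta|^2d\xi$. We pass from $w_+$ to $\xi^{2\ell}$ through the weights $w_0=|\xi|^{-2\beta}(1+\xi^2)^{r/2}$ and $(1+\xi^2)^\ell$.
\medskip

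{\bf 1}. First we find the reproducing kernel of $\HH_0$ for a weight (\ref{w}) with $\ell'=\ell$. Take $\PP=(1,0)$ in (\ref{v}). Then $f_e$ are real, and on the imaginary axis
\[
F_0:=s\widehat v=A_0+U\overline{A_1},\qquad F_1:=U\overline{F_0}=A_1+U\overline{A_0}.
\]
The functions $F_e$ and $\overline{A_e}$ belong to ${\cal C}$. Therefore the function
\begin{equation}\label{one}
\overline{A_0}F_0-\overline{A_1}F_1=|A_0|^2-|A_1|^2
\end{equation}
is real and causal. Its inverse transform is thus supported at the origin, so it is a polynomial. By (\ref{fhat}) it equals $1$.

For imaginary $\zeta\ne0$ put
\[
\kappa_\zeta(z)=\frac{F_0(z)\overline{F_0(\zeta)}-F_1(z)\overline{F_1(\zeta)}}{z-\zeta}.
\]
The numerator vanishes at $\zeta$, and it is $s$ times the transform of a distribution supported in $[0,R]$. Since $\kappa_\zeta\in L_2$, we have $\kappa_\zeta=s\widehat\eta_\zeta$ with $\eta_\zeta\in\HH_0$.

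Let $\Psi=s\widehat\eta$ with $\eta\in C_0^\infty(0,R)$. Then $\Psi\overline{\kappa_\zeta}=(\Psi_++\Psi_-)/(\zeta-z)$, where
\[
\Psi_+=\Psi\cdot\big(\overline{A_0}F_0(\zeta)-\overline{A_1}F_1(\zeta)\big),\qquad
\Psi_-=\Psi\overline U\cdot\big(A_1F_0(\zeta)-A_0F_1(\zeta)\big).
\]
These functions lie in the Hardy spaces $\mathbb H^1$ of the right and the left half-plane respectively. Replace $\zeta$ in the denominator by $\zeta+\epsilon$, apply the Cauchy formula, and let $\epsilon\downarrow0$. By dominated convergence and (\ref{one}),
\[
\frac1{2\pi}\int_{\mathbb R}\Psi\overline{\kappa_\zeta}\,d\xi=\Psi_+(\zeta)=\Psi(\zeta).
\]
So the functional $\eta\mapsto s(\zeta)\widehat\eta(\zeta)$ on $\HH_0$ has the squared norm $\kappa_\zeta(\zeta)=(F_0'\overline{F_0}-F_1'\overline{F_1})(\zeta)$. By (\ref{one}), the terms containing $U'$ add up to $-U'/U$. The other terms are estimated by (\ref{fhat}). This gives
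\begin{equation}\label{diag}
\kappa_{i\xi}(i\xi)=R-2\Re\frac{s'(i\xi)}{s(i\xi)}+O\big(R^{-1/2}|\xi|^{-3/2}+R^{-1}\xi^{-2}\big).
\end{equation}

{\bf 2}. Let $g=\log(1+|\xi|^{-r})-\frac r2\log(1+\xi^{-2})$ and $w_t=w_0e^{tg}$, so that $w_1=w_+$. The estimate (\ref{diag}) for $w_t$ is uniform in $t\in[0,1]$. Since $r>1$, its remainder is integrable against $|g|$. We have
\[
\frac d{dt}\log\det(w_t/w_0;\HH_0)=\frac1{2\pi}\int_{\mathbb R}g\,\kappa_{i\xi}(i\xi)\,d\xi,
\]
because both sides equal the trace of the form $gw_t$ relative to $w_t$. For this weight $2\Re(s'/s)=\frac r{1+\xi^2}+2t\,\Re\gamma'$. Also, $\frac1{2\pi}\int_{\mathbb R} g=\frac1{\sin\theta}-\frac r2$. Hence
\begin{equation}\label{d1}
\log\det(w_+/w_0;\HH_0)=R\Big(\frac1{\sin\theta}-\frac r2\Big)-r\gamma(1)-\frac1{2\pi}\int_{\mathbb R}g\,\Re\gamma'(i\xi)\,d\xi+o(1).
\end{equation}

To compute the constant we use the Mellin transform:
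\[
\int_0^\infty g(\xi)\xi^{it-1}d\xi=-\frac\pi tZ(t),\qquad Z(t)=\frac1{\sinh(\pi t/r)}-\frac{r/2}{\sinh(\pi t/2)} .
\]
Inserting its inversion into (\ref{s}) we obtain, for $\xi>0$,
\[
\gamma(z)=-\frac14\int_{\mathbb R}\frac{Z(t)z^{-it}\,dt}{t\cosh(\pi t/2)},\qquad
\xi\,\Re\gamma'(i\xi)=\frac14\int_{\mathbb R}Z(t)\tanh\frac{\pi t}2\,\xi^{-it}dt .
\]
By the Parseval identity, the constant term in (\ref{d1}) equals
\[
\frac12\int_0^\infty\Big(\frac{rZ(t)}{\sinh(\pi t/2)}+Z(t)^2\Big)\tanh\frac{\pi t}2\,\frac{dt}t={\cal I}.
\]

{\bf 3}. The next statement is the Corollary in \cite[Sec.~I]{BW}, combined with the asymptotics of the pure Fisher--Hartwig Toeplitz determinant \cite{BS}.

\begin{Prop}\label{PBW}
If $|\beta|<\frac12$, then, as $R\to\infty$,
\[
\det\big((1+\xi^{-2})^\beta/1;\,L_2(0,R)\big)\sim e^{\beta R}\Big(\frac R2\Big)^{\beta^2}\frac{G(1-\beta)^2}{G(1-2\beta)} .
\]
\end{Prop}

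The map $\eta\mapsto\varphi=(1-\partial)^\ell\eta$ takes $\HH_0$ onto the subspace of $L_2(0,R)$ where $\widehat\varphi$ and its first $\ell-1$ derivatives vanish at $z=1$. It turns the forms $w_0$ and $(1+\xi^2)^\ell$ into those of Proposition \ref{PBW}, so (\ref{jacobi}) applies.

As $R\to\infty$, the functions $\Psi=(1+1/z)^\beta\widehat\varphi$ exhaust a dense subspace of $\mathbb H^2$. This follows from the Beurling--Lax theorem, since the closure is shift invariant and contains the outer function $(1+1/z)^\beta/(1+z)$. The derivatives of $\widehat\varphi$ at $1$ are obtained from those of $\Psi$ by a triangular matrix with diagonal entries $2^{-\beta}$. Thus ${\rm Gr}_1/{\rm Gr}_2\to2^{-2\beta\ell}$, and
\begin{equation}\label{d2}
\det\big(w_0/(1+\xi^2)^\ell;\HH_0\big)\sim2^{-2\beta\ell}e^{\beta R}\Big(\frac R2\Big)^{\beta^2}\frac{G(1-\beta)^2}{G(1-2\beta)} .
\end{equation}

{\bf 4}. Consider the forms $\|(1-\partial)^\ell\eta\|^2_{L_2}$ and $\|\eta^{(\ell)}\|^2_{L_2}$ on the functions with $\eta^{(j)}(R)=0$, $j<\ell$. For $\ell=1$ their relative determinant is $\frac{\sinh R}R\cdot R(\coth R+1)=e^R$, by (\ref{jacobi}). In general, put $\varphi=(-\partial)^\ell\eta$ and $J\varphi=\int_x^R\varphi$. The forms become $\|(I+J)^\ell\varphi\|^2$ and $\|\varphi\|^2$, so the chain rule gives $e^{\ell R}$.

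The subspace $\HH_0$ is defined by the vanishing of the integrals of $\varphi$ against $x^j/j!$, $j<\ell$. Up to a unitriangular transformation, these functionals are the integrals of $(1-\partial)^\ell\eta$ against $e^{-x}x^j/j!$. The Gram determinant of the latter functions tends to $\det\big[\binom{j+m}j2^{-j-m-1}\big]=2^{-\ell^2}$. For the former ones it is the Hilbert determinant $\mathfrak h_\ell R^{\ell^2}$, where $\mathfrak h_\ell=\prod_{j<\ell}\frac{j!}{(\ell+j)!}$. By (\ref{jacobi}),
\begin{equation}\label{d3}
\det\big((1+\xi^2)^\ell/\xi^{2\ell};\HH_0\big)\sim\mathfrak h_\ell^{-1}(2R)^{-\ell^2}e^{\ell R}.
\end{equation}

Combining (\ref{d1})--(\ref{d3}) and returning to the interval $(0,1)$, we arrive at the following result.

\begin{Theorem}\label{TD}
With ${\cal E}$ defined in (\ref{E}), as $R\to\infty$,
\[
\det\big((a_0+R^rk)/a_0;\HH_0\big)\sim\mathfrak h_\ell^{-1}\,{\cal E}\,R^{\beta^2-\ell^2}e^{R/\sin\theta}.
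\]
\end{Theorem}

Put $q=\beta^2-\ell^2+\varkappa_0$. By (\ref{schur}) and (\ref{m}), the eigenvalues of the model problem in $\HH_V$ satisfy
\begin{equation}\label{sum}
\sum_n\log\frac{\mu_n+R^r}{\mu_n+1}=\frac R{\sin\theta}+q\log R+O(1).
\end{equation}

\subsection{The eigenvalues}\label{SEig}

On $V^\infty$ define $\Pi c=\sum_jc_j\in\mathbb C^2$ and $\Omega c=(e^{i\theta_j}c_j)_j$. Then
\[
{\bf T}_\pm:=\Omega^{\pm1}{\bf T}\Omega^{\pm1}={\bf C}\pm i\Pi^*\Pi,
\]
where ${\bf C}={\bf C}^*$ is the compression of $[\cot((m+j+1)\theta)I_2]$.

The limiting boundary conditions are $c\in V^\infty$, $c^*\perp V^\infty$. Put $\widetilde c=(\tau_jc_j)_j$. By (\ref{Mminus}), we have $\Pi\widetilde c=y_++y_-$, and the second condition reads ${\bf C}\widetilde c=i\Pi^*(y_+-y_-)$. Equivalently,
\begin{equation}\label{scat}
\widetilde c=-2i\,{\bf T}_-^{-1}\Pi^*y_-,\qquad y_+=-{\cal S}y_-,\qquad {\cal S}=I_2+2i\,\Pi{\bf T}_-^{-1}\Pi^* .
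\end{equation}
The matrix ${\cal S}$ is unitary, since $|y_+|^2-|y_-|^2=\Re\langle-i{\bf C}\widetilde c,\widetilde c\rangle=0$. The sum of orders enters through its determinant:
\[
\det{\cal S}=\det{\bf T}_+/\det{\bf T}_-=\det\Omega^4=e^{2i\theta\varkappa_0}.
\]
Thus $e^{-i\theta\varkappa_0}\Sigma{\cal S}$ is unitary with determinant $-1$. Its eigenvalues are $e^{-i\omega}$ and $-e^{i\omega}$ for some $\omega\in[-\frac\pi2,\frac\pi2]$. Taking the trace we find
\begin{equation}\label{omega}
\sin\omega=-e^{-i\theta\varkappa_0}\,{\rm tr}\big(\Sigma\,\Pi\,\Omega\,{\bf T}^{-1}\Omega\,\Pi^*\big).
\end{equation}
The matrix ${\cal B}(R)=I_2+e^{i(R-\delta)}\Sigma{\cal S}$ is singular exactly at the points
\[
R_n=\pi n+\delta-\theta\varkappa_0-(-1)^n\omega .
\]
This sequence is nondecreasing, and its distinct values are uniformly separated. The dimension of $\ker{\cal B}(R)$ is the number of $n$ with $R_n=R$.
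\medskip

{\bf 1. Localization.} Let $R=\nu_m$ be large. By Section \ref{SLong}, a rescaled eigenfunction $u$ corresponds to some $\PP$, and we take $|\PP|=1$. We have $\D u\in V^R$ and $\N u\perp V^R$. By (\ref{data}), the relations (\ref{scat}) hold up to $O(R^{-1})$. Since $(c,y_-)$ determines $\PP$, this implies $|y_-|\ge C^{-1}$. Now (\ref{glue}) gives ${\cal B}(R)y_-=O(R^{-1})$. As $\Sigma{\cal S}$ is unitary,
\begin{equation}\label{loc}
{\rm dist}\big(\nu_m,\{R_n\}\big)=O(\nu_m^{-1}).
\end{equation}

{\bf 2. Existence.} Let $R=R_n$ be large and $y_-\in\ker{\cal B}(R)$. Define $\PP$ by (\ref{scat}). The two conditions (\ref{glue}) are uniformly independent and hold up to $O(|y_-|/R)$. So they can be satisfied by a correction of $\PP$ of that size, and we get a solution $u$.

The distances from $\D u$ to $V^R$ and from $\N u$ to $(V^R)^\perp$ are $O(|y_-|/R)$. Add to $u$ a combination of fixed smooth functions supported near the endpoints, with coefficients $O(|y_-|/R)$, to get $\widetilde u$ with $\D\widetilde u\in V^R$. All these operations can be taken linear in $y_-$. For $\D\eta\in V^R$, the relations (\ref{green}), (\ref{emb}) and (\ref{lower}) give
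\[
|(a_0-k)[\widetilde u,\eta]|\le CR^{-1}|y_-|\,(a_0+k)[\eta]^{1/2},\qquad (a_0+k)[\widetilde u]\ge C^{-1}R|y_-|^2 .
\]
The form $a_0-k$ has the eigenvalues $(\mu_m-R^r)/(\mu_m+R^r)$ relative to $a_0+k$. By the spectral theorem, at least $\dim\ker{\cal B}(R)$ of them are $O(R^{-3/2})$. Hence, for some $n_0$, we can choose from $(\nu_m)$ terms $\widetilde\nu_n=R_n+O(n^{-1/2})$, $n>n_0$, with distinct indices.
\medskip

{\bf 3. Numbering.} Let $\Phi(x)=\log(1+(R/x)^r)$. The function $-\Phi'$ is positive, decreasing and at most $r/x$, and $|\Phi''|\le Cx^{-2}$. Therefore both the errors $O(n^{-1/2})$ and the alternating shifts contribute $O(1)$ to $\sum\Phi(\widetilde\nu_n)$, uniformly in $R$. The midpoint rule gives
\[
\sum_{n>n_0}\Phi(\widetilde\nu_n)=\frac1\pi\int\limits_{\pi(n_0+\frac12)+\delta-\theta\varkappa_0}^\infty\!\!\!\!\Phi\,dx+O(1)
=\frac R{\sin\theta}+(q-rn_0)\log R+O(1),
\]
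where we used $r(\frac12+\frac\delta\pi)=\ell^2-\beta^2$. So the eigenvalues not chosen in step 2 contribute $rn_0\log R+O(1)$ to (\ref{sum}). Each of them contributes a nonnegative amount $r\log R+O(1)$. Hence there are exactly $n_0$ of them, and $\nu_n=R_n+O(n^{-1/2})$. The estimate (\ref{loc}) improves the remainder, and we have proved the following.

\begin{Theorem}\label{Tmodel}
For $a=a_0$ and any $V$ we have $\nu_n=R_n+O(n^{-1})$. That is, (\ref{main}) holds with $\omega$ given by (\ref{omega}).
\end{Theorem}

\begin{Remark}
If the principal parts of the boundary conditions are separated, then every $V_j$ is a coordinate subspace. In this case ${\cal S}$ is diagonal, and $\omega=0$. For $\ell=1$ and the condition $b_0\psi(0)+b_1\psi(1)=0$ with real $b_0,b_1$, formula (\ref{omega}) gives $\sin\omega=\frac{2b_0b_1}{b_0^2+b_1^2}\sin\theta$. Thus we recover both theorems of \cite[Sec.~2]{N}.
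\end{Remark}

\section{The problem with variable coefficients}\label{Sec3}

We first estimate the eigenfunctions $\psi_n$ of the model problem, taken orthonormal with respect to $k$. Put
\[
\|\psi\|_*^2=\int_{\mathbb R}\frac{|\xi|^{-2\beta}}{1+\xi^2}\,|\widehat\psi(i\xi)|^2d\xi .
\]
Let $u$ be as in step 1 of Section \ref{SEig}. By (\ref{data}) and (\ref{lower}), $\|u\|_{C^{\ell-1}}\le C$ and $k[u]=a_0[u]\ge R/C$. For $|\xi|\le\frac12$, formula (\ref{v}) gives $|\xi|^{-\beta}|\widehat u(i\xi)|\le C(1+|\widehat f_0(-i\xi)|+|\widehat f_1(i\xi)|)$. Splitting the next integral at $|\xi|=\frac12$ and using $\|f_e\|^2_{L_2}\le C/R$, we get
\[
\int_{\mathbb R}\frac{|\xi|^{-2\beta}|\widehat u(i\xi)|^2}{1+R^2\xi^2}\,d\xi\le\frac CR+\frac{Ck[u]}{R^2}\le\frac{Ck[u]}{R^2}.
\]
After rescaling these bounds become
\begin{equation}\label{eigf}
\|\psi_n\|_{C^{\ell-1}}\le Cn^{r/2-1},\qquad\|\psi_n\|_*\le Cn^{-1}.
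\end{equation}

Now we remove the leading coefficient. Multiplying $a$ by $\vartheta^r$, we may assume that $\vartheta=1$. Let $x=\phi(y)$ be the inverse of the function $y=\int_0^x\mathfrak p_\ell^{-1/r}$, and put $\widetilde\psi=(\phi')^{1/2+\beta}\,\psi\circ\phi$. Since $(\phi')^r=\mathfrak p_\ell\circ\phi$, the new leading coefficient is $1$. We integrate by parts the products of $\widetilde\psi^{(\ell)}$ with lower derivatives, whose coefficients are real and smooth. This gives
\[
a[\psi]=(a_0+b)[\widetilde\psi],\qquad|b[\widetilde\psi]|\le C\|\widetilde\psi\|^2_{C^{\ell-1}} .
\]
The boundary data undergo a triangular transformation, which replaces $V_j$ by
\begin{equation}\label{Vt}
\widetilde V_j={\rm diag}\big(\mathfrak p_\ell(0),\mathfrak p_\ell(1)\big)^{\frac{r-1-2j}{2r}}\,V_j .
\end{equation}
In particular, $\varkappa$ is preserved.

The power $\frac12+\beta$ is chosen so that $k$ changes by a form two orders lower. Indeed, the function
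\[
\Xi(x,y)=\frac{\phi'(x)\phi'(y)(x-y)^2}{(\phi(x)-\phi(y))^2}
\]
is smooth, positive, symmetric and equal to $1$ on the diagonal. So $\Xi^{1/2-\beta}-1=(x-y)^2\sigma(x,y)$ with smooth $\sigma$. For $\beta>0$ the form $k$ has the kernel $\pi^{-1}\Gamma(1-2\beta)\sin(\pi\beta)|x-y|^{2\beta-1}$. The change of variables then gives $k[\psi]=(k+k_1)[\widetilde\psi]$, where
\[
k_1[\eta]=\frac{\Gamma(1-2\beta)\sin\pi\beta}\pi\int_0^1\!\!\int_0^1|x-y|^{1+2\beta}\sigma(x,y)\,\eta(x)\overline{\eta(y)}\,dx\,dy .
\]
For fixed $\phi$ and $\widetilde\psi$ both sides are analytic in $\beta$. So the identity holds for all $|\beta|<\frac12$.

We claim that $|k_1[\eta]|\le C\|\eta\|_*^2$. Cut off $|x|^{1+2\beta}$ smoothly outside $[-1,1]$; its Fourier transform is then $O((1+|\xi|)^{-2-2\beta})$. Expand a smooth periodic extension of $\sigma$ in a Fourier series. The coefficients decay rapidly, while multiplication by $e^{inx}$ in $W_2^{-1-\beta}(\mathbb R)$ has a norm of polynomial growth. Hence $k_1$ is bounded in the norm of that space. Testing $\eta$ against a smoothly truncated $e^{-i\xi x}$ gives $|\widehat\eta(i\xi)|\le C\|\eta\|_*$ for $|\xi|\le1$, and the claim follows. Applied to $\phi^{-1}$, the claim also shows that $k+k_1\ge C^{-1}k$.
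\medskip

It remains to compare the pair $(a_0+b,\,k+k_1)$ with the model pair $(a_0,k)$ on the transformed space. Let $\mu_n=\nu_n^r$ and $\psi_n$ refer to the latter. Fix a large $L$ and let $N\to\infty$. We consider two cases:
\[
{\rm(i)}\ \ \nu=\nu_N-L/N,\ \ n\ge N;\qquad {\rm(ii)}\ \ \nu=\nu_N+L/N,\ \ \sqrt N<n\le N .
\]
Put $\mu=\nu^r$, and let $\eta=\sum x_n\psi_n$ with $n$ in the indicated range. By (\ref{eigf}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{pert}
\|\eta\|^2_{C^{\ell-1}}+\mu\|\eta\|_*^2\le C\,\mathfrak s\sum_n|\mu_n-\mu|\,|x_n|^2,\qquad
\mathfrak s=\sum_n\frac{\max\{n,N\}}{n^2|\nu_n-\nu|}.
\end{equation}
Recall that $\nu_n=\pi n+O(1)$. The boundedly many terms of $\mathfrak s$ with $n$ near $N$ are at most $C/L$ each. In the others $|\nu_n-\nu|\ge|n-N|$, and their sum is $O(N^{-1/2})$. So $\mathfrak s$ is as small as we wish for large $L$ and $N$.

In the case (i), (\ref{pert}) shows that $a_0+b\ge\mu(k+k_1)$ on a subspace of codimension $N-1$.

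In the case (ii), add to $\eta$ any combination $\varphi$ of $\psi_n$ with $n\le\sqrt N$. We have $a_0[\varphi]+\|\varphi\|^2_{C^{\ell-1}}\le CN^{r/2}k[\varphi]$ by (\ref{emb}), and $|k_1[\varphi,\eta]|\le Ck[\varphi]^{1/2}\|\eta\|_*$. Since $k+k_1\ge C^{-1}k$, it follows that
\[
\aligned
\big(\mu(k+k_1)-a_0-b\big)[\varphi+\eta]\ge\ &(C^{-1}\mu-CN^{r/2})\,k[\varphi]+(\mu k-a_0)[\eta]\\
&-C\big(\|\eta\|^2_{C^{\ell-1}}+\mu\|\eta\|_*^2\big).
\endaligned
\]
By (\ref{pert}) this is nonnegative, so $a_0+b\le\mu(k+k_1)$ on a subspace of dimension $N$.

By the min-max principle, the $N$-th perturbed eigenvalue lies between $(\nu_N-L/N)^r$ and $(\nu_N+L/N)^r$. Together with Theorem \ref{Tmodel} this proves our first main result.

\begin{Theorem}\label{Tmain}
Let $0<\alpha<2$ and $\ell\ge1$. Let $\mathfrak p_\ell\in C^\infty[0,1]$ be positive, and let $\mathfrak p_0,\dots,\mathfrak p_{\ell-1}\in L_1(0,1)$ be real. Then, for any self-adjoint boundary conditions not involving $\lambda$, the eigenvalues $\lambda_n=c_H/\mu_n$ of (\ref{problem}) have the asymptotics (\ref{main}). The angle $\omega\in[-\frac\pi2,\frac\pi2]$ is given by (\ref{omega}) for the subspaces (\ref{Vt}). It vanishes if the principal parts of the boundary conditions are separated.
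\end{Theorem}

We turn to the determinant. Let $\mathfrak p_\ell\equiv1$, and let $a$ be positive definite on $\HH_V$. The form $b=a-a_0$ satisfies $|b[\psi]|\le\sum_{j<\ell}\int|\psi^{(j)}|^2d\rho$ for a finite measure $\rho$ on $[0,1]$. By (\ref{emb}) and (\ref{scale}), the functionals $\psi\mapsto\psi^{(j)}(x)$, $j<\ell$, have squared norms $O(R^{-1})$ relative to $a_0+R^rk$. So the trace norm of $b$ relative to this form is $O(R^{-1})$, and
\[
\det\big((a+R^rk)/a;\HH_V\big)\sim\det\big((a_0+R^rk)/a;\HH_V\big).
\]
We evaluate the right-hand side by (\ref{schur}), (\ref{m}) and Theorem \ref{TD}. This gives the second main result.

\begin{Theorem}\label{Tdet}
Under the assumptions of Theorem \ref{Tmain}, let $\mathfrak p_\ell\equiv1$ and let $a$ be positive definite. Then, as $R\to\infty$,
\[
\prod_{n=1}^\infty\Big(1+\frac{R^r\lambda_n}{c_H}\Big)\sim\frac{{\cal E}\,\Delta_V}{\mathfrak h_\ell\,{\cal D}(a)}\;R^{\,\beta^2+\varkappa-\ell(2\ell-1)}\,e^{R/\sin\theta}.
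\]
Here ${\cal E}$ and $\Delta_V$ are given by (\ref{E}) and (\ref{m}), and the factor ${\cal D}(a)=\mathfrak m(a)\det(a/a_0;\HH_0)$ does not depend on $\alpha$.
\end{Theorem}

\section{Gaussian processes related to the problem (\ref{problem})}\label{Sec4}

The variance of $\int_0^1\psi\,dW^H$ equals $c_Hk[\psi]$. Suppose that $\int_0^1X\varphi\,dx=\pm\int_0^1\psi\,dW^H$, where $\varphi\mapsto\psi$ is a linear map onto $\HH_V$ and $\|\varphi\|^2_{L_2}=a[\psi]$. Then the covariance operator of $X$ has the eigenvalues $\lambda_n=c_H/\mu_n$. In each example we find $A_X$ and $q_X$ such that
\begin{equation}\label{AX}
\prod_n\big(1+R^r\lambda_n/c_H\big)\sim A_XR^{q_X}e^{R/\sin\theta}.
\end{equation}
The values are collected in the table in Section \ref{Sec5}. In examples 2--4 we have $\ell=1$, and the reductions to (\ref{problem}) are those of \cite[Sec.~4]{N}.
\medskip

{\bf 1. The FBM and its iterated integrals.} Let $X_0=W^H$, $e_0=0$, and $X_j(x)=\int_{e_j}^xX_{j-1}$ with $e_j\in\{0,1\}$, $j=1,\dots,m$. For $X=X_m$ take $\ell=m+1$ and $\varphi=\psi^{(\ell)}$, with the conditions $\psi^{(j)}(1-e_j)=0$, $j\le m$. Then $a=a_0$, all $d_j$ equal $1$, $\varkappa_0=\ell^2$ and $\omega=0$. Whatever the points $e_j$ are,
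\begin{equation}\label{int}
\lambda_n=c_H\Big(\pi n+\frac{\pi(2m+1-2H)}4-\frac{\pi(m+1)^2}{2m+2H+1}+O(n^{-1})\Big)^{-2m-2H-1}.
\end{equation}
For $m=0$ this is the result of \cite{CK}. For $m=1$, $e_1=0$ it agrees with \cite{CKM}, whose constant $\Delta(H)$ simplifies to $-\tan4\theta$.

The free boundary value $\psi^{(m-j)}(e_{m-j})$ is the integral of $\varphi$ against a polynomial with the leading term $\pm x^j/j!$. Hence ${\cal D}(a)=1/\mathfrak h_\ell$, and $A_X={\cal E}\Delta_V$ with
\begin{equation}\label{DV}
\Delta_V=\prod_{j=0}^m\tau_j^2\cdot\prod_{e=0,1}\det\Big[\frac1{\sin(j+n+1)\theta}\Big]_{j,n\in I_e},\qquad I_e=\{j:e_{m-j}=e\}.
\end{equation}

For a smooth positive weight $\varrho$, the process $\sqrt\varrho\,X_m$ corresponds to $\mathfrak p_\ell=1/\varrho$. By Theorem \ref{Tmain}, its eigenvalues satisfy (\ref{int}) with the additional factor $\big(\int_0^1\varrho^{1/r}\big)^r$.
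\medskip

{\bf 2. The centered FBM} $\overline{W^H}=W^H-\int_0^1W^H$. It suffices to consider $\varphi\perp1$. Then $\psi=\int_x^1\varphi$ runs through $\HH_0$, and Theorem \ref{TD} applies directly.
\medskip

{\bf 3. The fractional Ornstein--Uhlenbeck process}, given by $dU^H_{\mathfrak b}=-\mathfrak bU^H_{\mathfrak b}dx+dW^H$, $U^H_{\mathfrak b}(0)=0$. Here $\varphi=\mathfrak b\psi-\psi'$ and $\psi(1)=0$. So
\[
a[\psi]=\int_0^1\big(|\psi'|^2+\mathfrak b^2|\psi|^2\big)dx+\mathfrak b|\psi(0)|^2,\qquad
{\cal D}(a)=(\mathfrak b\coth\mathfrak b+\mathfrak b)\,\frac{\sinh\mathfrak b}{\mathfrak b}=e^{\mathfrak b}.
\]

{\bf 4. The fractional Brownian bridge} $B^H$, which is $W^H$ conditioned on $W^H(1)=0$, and its centered version $\overline{B^H}$. The variance of $\int_0^1 B^H\psi'\,dx$ is $c_H\min_tk[\psi-t]$. So we need the nonzero $\mu_n$ for $a=a_0$, with the Neumann and the periodic conditions respectively. In both cases $\mu_1=0$.

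We apply (\ref{schur}) with $a_1=a_0+R^rk$ and $a_2=a_0+\epsilon k$, and let $\epsilon\downarrow0$. Since $k[1]=1/c_H$, we have $\mathfrak m(a_2)\sim\epsilon/c_H$ in the first case and $\mathfrak m(a_2)\sim\epsilon/(2c_H)$ in the second. For $B^H$ this gives
\[
\prod_{n\ge2}\big(1+R^r/\mu_n\big)=c_HR^{-r}\,\mathfrak m(a_1)\det(a_1/a_0;\HH_0).
\]
For $\overline{B^H}$ there is an additional factor $2$. Now (\ref{m}) and Theorem \ref{TD} give (\ref{AX}).

\section{Application to small ball probabilities}\label{Sec5}

We use the theorem of Sytaya \cite{Sy}, see also \cite{Lif}.

\begin{Prop}
Let $X$ be a centered Gaussian element of a Hilbert space whose covariance operator has infinitely many positive eigenvalues $\lambda_n$. Put $\Lambda(t)=-\frac12\sum_n\log(1+2t\lambda_n)$, and let $t$ solve $\Lambda'(t)=-\ep^2$. Then, as $\ep\to0$,
\[
\mathbb P\{\|X\|\le\ep\}\sim\big(2\pi t^2\Lambda''(t)\big)^{-1/2}\exp\big(t\ep^2+\Lambda(t)\big).
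\]
\end{Prop}

Put $R^r=2c_Ht$. In all our examples $(c_H/\lambda_n)^{1/r}=\pi n+O(1)$. Comparing sums with integrals, we get
\[
-t\Lambda'(t)=\frac R{2r\sin\theta}+O(1),\qquad t^2\Lambda''(t)=\frac{(r-1)R}{2r^2\sin\theta}+O(1).
\]
Hence $R=R_\ep+O(1)$, where
\[
R_\ep=\Big(\frac{c_H}{\ep^2\,r\sin\theta}\Big)^{\frac1{r-1}}.
\]
The function $R\mapsto\frac{\ep^2R^r}{2c_H}-\frac R{2\sin\theta}$ is stationary at $R_\ep$, and its second derivative nearby is $O(R_\ep^{-1})$. So replacing $R$ by $R_\ep$ changes it by $o(1)$. Taking $\exp\Lambda(t)$ from (\ref{AX}), we obtain the final statement.

\begin{Theorem}
Let $0<H<1$. For each process in the table, as $\ep\to0$,
\[
\mathbb P\Big\{\int_0^1X^2(x)\,dx\le\ep^2\Big\}\sim r\sqrt{\frac{\sin\theta}{\pi(r-1)A_X}}\;R_\ep^{-\frac{q_X+1}2}\exp\Big(-\frac{(r-1)R_\ep}{2r\sin\theta}\Big).
\]
Here $\beta=H-\frac12$, $\theta=\pi/r$, and ${\cal E}$ is given by (\ref{E}).
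\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
$X$ & $r$ & $q_X$ & $A_X$\\
\hline\hline
$W^H$ & $2H+1$ & $\beta^2$ & ${\cal E}/\sin\theta$\\ \hline
$X_m$ & $2H+2m+1$ & $\beta^2$ & ${\cal E}\Delta_V$, see (\ref{DV})\\ \hline
$\overline{W^H}$ & $2H+1$ & $\beta^2-1$ & ${\cal E}$\\ \hline
$U^H_{\mathfrak b}$ & $2H+1$ & $\beta^2$ & $e^{-\mathfrak b}{\cal E}/\sin\theta$\\ \hline
$B^H$ & $2H+1$ & $\beta^2-2H$ & $c_H{\cal E}/\sin^2\theta$\\ \hline
$\overline{B^H}$ & $2H+1$ & $\beta^2-2H-1$ & $2c_H{\cal E}/\sin\theta$\\ \hline
\end{tabular}
\end{center}
\end{Theorem}

\begin{Remark}
For $r=2H+1$ the exponential and the power of $\ep$ agree with \cite{CK} and \cite{N}, where the constant factor is left undetermined. For $H=\frac12$ and $\ell=1$ we have ${\cal E}=\frac12$. The first row then gives the classical formula $\frac{4\ep}{\sqrt\pi}\exp(-\frac1{8\ep^2})$ for the Wiener process.
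\end{Remark}

\end{document}
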